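# Poles and residues of Eisenstein series attached to arbitrary Jordan algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the simply connected group attached to a central simple Jordan algebra over a number field. For every Hecke character, we determine the poles of the degenerate Eisenstein series in the right half-plane. We decompose each residual representation into irreducibles and decide when it is square-integrable. This removes all the restrictions on the Jordan algebra and on the character from the main theorem of Hanzer and Savin.

## 1. Introduction

### 1.1. Setting

Let $k$ be a number field with adele ring $\mathbb A$. Let $G$ be a simply connected, absolutely almost simple $k$-group. Let $P=MN$ be a proper parabolic $k$-subgroup that has abelian unipotent radical and is conjugate to its opposite. Write
$$\mathfrak g=J^*\oplus\mathfrak m\oplus J,\qquad J=\operatorname{Lie}N .$$
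Then $J$ is a central simple Jordan algebra, and every such algebra arises in this way. The Killing form identifies $J^*$ with the dual of $J$.

Let $r$ be the degree of $J$, and define $d$ by $\dim J=r+dr(r-1)/2$. We assume $r\ge2$, that is, $G\neq \mathrm{SL}_2$. Elements of $J$ and $J^*$ have a rank between $0$ and $r$, computed over $\bar k$. The possibilities are as follows (see [KMRT]).

* **(O)** $r=2$, $d\ge3$. Here $J^*=W$ is any nondegenerate quadratic space of dimension $d+2$, and $G=\mathrm{Spin}(\mathbb H\oplus W)$ with $\mathbb H$ a hyperbolic plane.
* **(A)** $d=2$. Here $J^*$ is the space of symmetric elements of an algebra $B$ with unitary involution, of degree $r$ over a quadratic étale algebra $K$.
* **(C)** $d=1$. Here $J^*$ is the space of symmetric forms on $k^r$, or of skew-Hermitian forms on $\Delta^{r/2}$ for a quaternion division algebra $\Delta$.
* **(D, E)** $d=4$, $r\geq 3$, or $d=8$, $r=3$. Here $J^*$ is a space of Hermitian matrices over a quaternion or octonion algebra.

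Let $\omega$ be the fundamental character of $M$ and put $\rho=1+(r-1)d/2$. For a unitary Hecke character $\chi$, let $I(\chi,s)$ be the space of smooth functions on $G(\mathbb A)$ with
$$f(mng)=\chi(\omega(m))\,|\omega(m)|^{s+\rho}f(g).$$
For a holomorphic section $f_s$, let $E(f,s)(g)$ be the meromorphic continuation of $\sum_{\gamma\in P(k)\backslash G(k)}f_s(\gamma g)$.

### 1.2. Previous results

Hanzer and Savin [HS] take $\chi=1$ and $J=J_r(D)$. They assume that $4\mid d$, that $D$ has trivial discriminant, and that $D$ is split or anisotropic, both globally and at each real place. They prove that $E$ has simple poles at $1,1+d/2,\dots,\rho$, and that each residue is square-integrable and isomorphic to the cosocle of the induced representation.

Several other cases are known.

* The regularized Siegel–Weil formula covers symplectic groups (Kudla–Rallis [KR], Ikeda [Ik]), quasi-split unitary groups (Tan [Ta], Ichino [Ic]) and quaternionic unitary groups (Yamana [Ya]).
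* Split general linear groups are treated by Hanzer–Muić [HM] and Ginzburg–Soudry [GS].
* Split $E_7$ is treated by Halawi–Segal [HaS], and unramified sections on split groups by Hegde [He].
* In family (O), Getz [Ge] and Hsu [Hs] treat split forms of even dimension. For anisotropic $W$ there are results on poles by Ginzburg–Jiang–Soudry [GJS] and Kelmer–Yu [KY].

### 1.3. The result

Put
$$s_j=\rho-\frac{jd}{2}\quad(0\le j<r),\qquad s_r=\frac12 ,$$
so that $\rho=s_0>\dots>s_{r-1}=1>s_r$. Call $T\in J^*(k)$ of rank $j$ **admissible** if either $j<r$ and $jd$ is even, or $j=r$ and $(r-1)d$ is odd.

To an admissible $T$ we attach a character $\chi_T$ with $\chi_T^2=1$.

* If $d$ is even, $\chi_T=\varepsilon^j$. Here $\varepsilon$ is the character, of order at most two, through which the Galois group acts on the Dynkin diagram of $G$.
* If $d=1$, $\chi_T$ is the character of the signed discriminant of the nondegenerate part of $T$.
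* In family (O) with $d$ odd, $\chi_T=1$ for $T=0$. For $T$ of rank $2$, it is the character of the signed discriminant of $T^\perp\subset W$.

The same definitions apply over each completion $k_v$. Two elements of $J^*(k)$ lie in the same **genus** if they are $M(k_v)$-conjugate for every $v$.

**Theorem.** *Let $J$ and $\chi$ be arbitrary, and let $\operatorname{Re}s_*>0$. Let $\Omega$ be the set of admissible $T$ such that*
$$\chi\,|\cdot|^{s_*}=\chi_T\,|\cdot|^{s_{\operatorname{rk}T}}.$$

**(a)** *Every $E(f,s)$ has at most a simple pole at $s_*$. A pole occurs for some $f$ if and only if $\Omega\neq\emptyset$.*

*Suppose $\Omega\ne\emptyset$. Its elements have a common rank $j$, and after twisting $\chi$ we may assume $s_*=s_j$. Let $\Pi$ be the space of residues of $\mathbf K$-finite sections, where $\mathbf K\subset G(\mathbb A)$ is a standard maximal compact subgroup.*

**(b)** *There is a multiplicity-free decomposition into irreducible unitarizable representations*
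$$\Pi\;\cong\bigoplus_{\text{genera }[T]\subset\Omega}\ \bigotimes_v\pi_v\big(M(k_v)\,T\big).$$
*Here $\pi_v(O)$ is the quotient of $I_v(\chi,s_j)$ by the radical of the unique invariant Hermitian form that is given on sections supported in the open cell by*
$$\int_O\hat\varphi\,\overline{\hat\varphi'}\,d\mu_O ,$$
*and $\mu_O$ is a positive measure on $O$ satisfying $\mu_O(mX)=|\omega(m)|^{2(s_j-\rho)}\mu_O(X)$.*

**(c)** *$\Pi$ is square-integrable except in exactly two cases:*

* **(E1)** *family (A) with $K=k\times k$ and $j\ge1$;*
* **(E2)** *$G=\mathrm{Sp}_{2r}$, $j=2$ and $\chi=1$.*

The Fourier transform $\hat\varphi$ is defined in §2. The existence of $\mu_O$ and of the invariant form is part of the assertion.

To my knowledge, the theorem is new in family (A) for nonsplit algebras $B$ of arbitrary index. It is also new in family (O) for general dimension, discriminant, Witt index and signatures. In these two families it reads as follows.

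**Corollary 1.** *In family (A), the poles in $\operatorname{Re}s>0$ occur exactly when $\chi|\cdot|^s=\varepsilon^j|\cdot|^{r-j}$, where $0\le j<r$ and the index of $B$ divides $j$. If $K=k\times k$, every residue is irreducible.*

**Corollary 2.** *In family (O), put $n=\dim W\geq5$. Apart from $\chi|\cdot|^s=|\cdot|^{n/2}$, the poles in $\operatorname{Re}s>0$ are exactly the following.*

* *For $n$ even: $\chi|\cdot|^s=\varepsilon|\cdot|$, provided $W$ is isotropic over $k$.*
* *For $n$ odd: $\chi|\cdot|^s=\eta|\cdot|^{1/2}$, where $\eta^2=1$ and $\eta_v=\operatorname{sgn}^{(n-1)/2}$ at every real place where $W$ is definite.*

*The residue is square-integrable and has $2^a$ irreducible summands. Here $a$ counts the real places at which $W$ has Witt index one and, if $n$ is odd, $\eta_v=\operatorname{sgn}^{(n-1)/2}$.*

The proof uses no composition series of local degenerate principal series. It combines three existing ideas:

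* sections supported in the open cell, as in Shimura [Sh];
* the Fourier–Jacobi method of Ikeda [Ik] and Weissman [We], used here only at unramified places;
* Howe's theory of rank [Ho], applied to Jordan algebras in [KS].

Hilbert spaces on the orbits $O$ appear, for real groups, in Dvorsky–Sahi [DS].

## 2. Preliminaries

We use the following standard structure theory (see [Lo], [KS]).

**Orbits.** Over an algebraic closure, the elements of $J^*$ of a given rank form one $M$-orbit. Over a local field $F$ they form finitely many $M(F)$-orbits, each open among the elements of that rank. The character $\chi_\xi$ is constant on orbits.

**Peirce decomposition.** Let $F\supset k$ be a field and let $T\in J^*(F)$ have rank $j$. Complete $T$ to an $\mathfrak{sl}_2$-triple $(T^+,h',T)$ with $T^+\in J$ and $h'\in\mathfrak m$. The weights of $h'$ give decompositions
$$J=J_2\oplus J_1\oplus J_0,\qquad J^*=J_2^*\oplus J_1^*\oplus J_0^*,\qquad \mathfrak m=\mathfrak m_{-1}\oplus\mathfrak m_0\oplus\mathfrak m_1 .$$
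Here $J_i^*$ has weight $-i$, $\dim J_1=j(r-j)d$, and $[\mathfrak m,T]=J_2^*\oplus J_1^*$.

Let $h$ be the central cocharacter of $M$ that has weight $2$ on $J$, and put $h''=h-h'$. Then $\omega(h''(t))=t^{r-j}$.

If $\xi=\xi_2+\xi_1+\xi_0$ and $\xi_2$ has rank $j$, Gaussian elimination gives
$$\xi=\exp(\operatorname{ad}y)(\xi_2+\eta),\qquad \operatorname{rk}\xi=j+\operatorname{rk}\eta. \tag{1}$$
Here $\eta\in J_0^*$, and $y\in\mathfrak m_1$ is determined by $\xi_2$ and $\xi_1$. By conjugacy of $\mathfrak{sl}_2$-triples, two rank $j$ elements of $J_2^*$ that are $M(F)$-conjugate are conjugate by an element preserving the grading.

**Good places.** Fix a nontrivial character $\psi$ of $k\backslash\mathbb A$. Almost all places $v$ have the following properties, and we call them *good*.

* The field $F=k_v$, with integers $\mathcal O$ and uniformizer $\varpi$, has odd residue cardinality $q$. The group $G$ and the characters $\chi,\psi$ are unramified.
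* Over $\mathcal O$, both $J$ and $J^*$ are spaces of $r\times r$ Hermitian matrices, paired by the trace form. The diagonal entries are scalars. The other entries lie in a unimodular quadratic space $(D,b)$ of dimension $d$, which is a composition algebra if $r\ge3$.

Each diagonal entry is a long root space. The corresponding coroots $h_i$ satisfy $\omega(h_i(t))=t$.

Every matrix can be diagonalized by integral elementary row-and-column operations, which lie in $M(\mathcal O)$. Indeed, since $q$ is odd, one can produce a diagonal entry of maximal size and use it as a pivot. If $T=\operatorname{diag}(t_1,\dots,t_j,0,\dots,0)$, put $U_a=t_1b\oplus\dots\oplus t_ab$. Write $\chi_U$ for the discriminant character of an even-dimensional quadratic space $U$. For admissible $T$ the definitions give
$$\chi_T=\chi_{U_j}\quad(j<r),\qquad \chi_T=\chi_{U_{r-1}\oplus\langle t_r\rangle}\quad(j=r). \tag{2}$$

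**The open cell.** Choose $w\in G(k)$ normalizing $M$ and conjugating $P$ to its opposite. We may assume that $w$ is integral at good places. Put $n(x)=\exp x$.

Let $I_v^\circ\subset I_v(\chi,s)$ be the $P(k_v)$-submodule of sections supported in $PwN$. We identify it with $C_c^\infty(J(k_v))$ by $\varphi(x)=f(wn(x))$, and put $\hat\varphi(\xi)=\int\varphi(x)\psi(-\langle\xi,x\rangle)\,dx$. Then
$$\widehat{m\varphi}(\xi)=\chi^{-1}(\omega(m))\,|\omega(m)|^{\rho-s}\,\hat\varphi(m^{-1}\xi). \tag{3}$$
By Zariski density, any two points of $(P\backslash G)(k_v)$ lie in a common translate of the open cell. Partitions of unity then show that the translates of $I_v^\circ$ span $I_v$. They also show that a continuous invariant Hermitian form on $I_v$ is determined by its restriction to $I_v^\circ$. We define $I_S^\circ\subset I_S$ in the same way for a finite set $S$ of places.

**Support.** For $a\in C_c^\infty(J^*(k_v))$, write $a(\xi)=\int\alpha(x)\psi(\langle\xi,x\rangle)\,dx$, and let $[a]$ be the operator $\int\alpha(x)\,n(x)\,dx$. The *support* of a representation is the complement of the largest open set $U$ such that $[a]=0$ for all $a\in C_c^\infty(U)$. For a unitary representation this is the support of the spectral measure of $N(k_v)$. A representation has *rank* $\le j$ if all elements of its support do.

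**Global input.** We use the following results.

1. $G(k)$ is dense in $G(k_S)$ for every finite $S$ [PR, Ch. 7].
2. Eisenstein series continue meromorphically for smooth sections. At a given point, and for a given level at the finite places, the order of the pole is bounded and the Laurent coefficients depend continuously on the section [La].
3. Eisenstein series induced from unitary characters are holomorphic on the unitary axis [MW, VI.2].
4. An automorphic form is square-integrable if and only if the real parts of its cuspidal exponents are negative on the relevant fundamental coweights [MW, I.4.11].

## 3. Quotients of small rank

In this section $v$ is good and $F=k_v$. Write $\pi_T$ for the coinvariants of $\pi$ with respect to the character $\psi_T(n(x))=\psi(\langle T,x\rangle)$ of $N(F)$.

**Lemma 3.** *Let $\pi$ be a quotient of $I_v(\chi,s)$ of rank $\le j$, and let $T\in J^*(F)$ have rank $j$.*

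1. *The map $I_v^\circ\to\pi_T$ is onto. In particular $\dim\pi_T\le1$.*
2. *If $j<r$ and $\pi_T\ne0$, then $jd$ is even and $\chi_v|\cdot|^s=\chi_T|\cdot|^{s_j}$.*

*Proof.* Take $T$ diagonal and $h'=h_1+\dots+h_j$. Let $Q$ be the parabolic subgroup defined by $h'$. Its unipotent radical is $V=\exp(J_2+J_1+\mathfrak m_1)$. Put $Z=\exp J_2$ and $N_0=\exp J_0$.

Let $\Gamma$ be the group generated by $N_0(F)$ and $\exp J_0^*(F)$. It centralizes $Z$, normalizes $V$, and is generated by the $\Gamma$-conjugates of $N_0(F)$. Let $\pi'$ be the space of $(Z,\psi_T)$-coinvariants of $\pi$.

(1) As an $N$-module, $\pi'$ is supported on $\{\xi:\xi_2=T,\ \operatorname{rk}\xi\le j\}$. By formula (1), $\xi_0$ is a polynomial function of $\xi_1$ on this set, vanishing at $\xi_1=0$. Hence every $\exp(J_1)$-stable subspace of $\pi'$ is $N_0$-stable. Conjugating by $\Gamma$, we see that every $V$-stable subspace is $\Gamma$-stable.

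This applies to the image of $I_v^\circ$, since $V\subset P$. That image therefore contains the images of all sections supported in the union $\mathcal U$ of the $\Gamma$-translates of the open cell.

It remains to show that the sections on the complement of $\mathcal U$ have no $(Z,\psi_T)$-coinvariants. By [BZ, §6], it suffices to prove that if $\psi_T$ is trivial on the stabilizer in $Z$ of a point $x\in(P\backslash G)(F)$, then $x\in\mathcal U$.

Let $\mathfrak p_x$ be the Lie algebra of the stabilizer of $x$ in $G$, and let $\mathfrak n_x=\mathfrak p_x^\perp$ be its nilradical. The hypothesis says that $T\in(J_2\cap\mathfrak p_x)^\perp=J_2^\perp+\mathfrak n_x$. So some element of $\mathfrak n_x$ has $T$ as its component of lowest weight, $-2$.

Now $\mathfrak n_x$ is abelian, and $\operatorname{ad}T$ is injective on the positive weight spaces. Comparing lowest components gives $\mathfrak n_x\cap\operatorname{Lie}V=0$, that is, $\mathfrak p_x+\operatorname{Lie}Q=\mathfrak g$. Thus $xQ$ is Zariski open and meets the open cell. Since $Q=\overline\Gamma\cdot(Q\cap P)$, where $\overline\Gamma$ is the Zariski closure, $x\Gamma$ also meets the open cell. So $x\in\mathcal U$.

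(2) Consider the subgroup $\mathrm{SL}_2\subset\Gamma$ of the last diagonal entry. Under it, the symplectic space $V/Z$ is the sum of $F^2\otimes U_j$ and a trivial module, up to scaling the form $U_j$.

By the Stone–von Neumann theorem (compare [We, §3]), $\pi'\cong\mathcal S\otimes\pi''$ as a module for $\widetilde{\mathrm{SL}}_2\ltimes V$. Here $\mathcal S=C_c^\infty(J_1^*)$ is the Weil representation and $V$ acts trivially on $\pi''$.

Taking the fibre at $\xi_1=0$ shows that $\pi''=\pi_T$ and that the upper unipotent subgroup of $\widetilde{\mathrm{SL}}_2$ acts trivially on $\pi''$. Its conjugates generate $\widetilde{\mathrm{SL}}_2$, so the whole group acts trivially on $\pi''$. Hence the Weil representation descends to $\mathrm{SL}_2(F)$, which forces $\dim U_j=jd$ to be even.

In the Weil representation, $h_r(t)$ acts on the fibre at $0$ by $\chi_{U_j}(t)|t|^{jd/2}$. By the first assertion and formula (3), it acts on $\pi_T$ by $\chi_v^{-1}(t)|t|^{\rho-s}$. Comparing these characters and using (2) finishes the proof. ∎

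## 4. Unramified Fourier integrals

Let $S$ be a finite set containing all places that are not good, and let $f_v^0$ be the normalized spherical section. For $T\in J^*(k)$, $g\in G(\mathbb A^S)$ and $\operatorname{Re}s$ large, put
$$\Lambda_T(g,s)=\prod_{v\notin S}\int_{J(k_v)}f^0_{v,s}(wn(x)g_v)\,\psi(-\langle T,x\rangle)\,dx .$$

**Proposition 4.** *Let $T$ have rank $j$, where $j=r$ or $jd$ is even. There is a function $H$, holomorphic on $\operatorname{Re}s>s_j-\frac12$, such that*
$$\Lambda_T(g,s)=\begin{cases}H(s)\,L^S(s-s_j+1,\chi\chi_T)&\text{if $T$ is admissible,}\\ H(s)&\text{otherwise.}\end{cases}$$
*If $g=1$ and $S$ is large enough, then $H(s_j)\ne0$.*

*Proof.* We first work at one good place. Let $J^{(m)}$ be the lower right $m\times m$ block of $J$. Call a function on $J^{(m)}$ *invariant* if it is invariant under integral translations and integral elementary operations. Such a function is determined by its values on diagonal matrices with all $|x_i|\ge1$.

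The function $\Phi_0(x)=f^0_{v,s}(wn(x))$ is invariant. A computation in $\mathrm{SL}_2^r$ shows that on diagonal matrices it equals $\prod\phi_0(x_i)$, where $\phi_0=1$ on $\mathcal O$ and $\phi_0(x)=\chi^{-1}(x)|x|^{-s-\rho}$ elsewhere.

Let $\nu$ be the invariant function with diagonal values $\prod\max(1,|x_i|)$. For fixed $m\in M(F)$, the ratio $\nu(mx)/\nu(x)$ is bounded above and below. This is because it is a ratio of positive continuous sections over the compact space $(P\backslash G)(F)$.

*Step 1: integrating out one row.* Write elements of $J^{(m)}$ as $(z,y,x')$, with $z\in F$, $y\in Y=D^{m-1}$ and $x'\in J^{(m-1)}$. Let $\Phi$ be invariant with $|\Phi|\le C\nu^{-\sigma}$, where $\sigma>1$. For $t\in F^\times$ put
$$\Psi(y,x')=\int_F\Phi(z,y,x')\psi(-tz)\,dz,\qquad \Phi'(x')=\int_Y\Psi(y,x')\,dy .$$
We claim that $\Phi'$ is well defined and invariant, and that
$$|\Phi'|\le C'\nu^{-\sigma+d/2}. \tag{4}$$

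Invariance follows from a change of variables. If $t\notin\mathcal O$ then $\Psi=0$. So let $t\in\mathcal O$, and let $x'$ be diagonal with all $|x_i|\ge1$. Let $L$ be the operator on $Y$ that multiplies $y_i$ by $x_i$. Extend $b$ to a bilinear form on $Y$ with $b(y,y)=\sum b(y_i)$. The elementary operations on the first row are
$$\tau_u(z,y,x')=\big(z+2b(y,u)+b(Lu,u),\ y+Lu,\ x'\big),\qquad u\in Y.$$
They show that the integral defining $\Psi$ converges, and that for integral $u$,
$$\Psi(y+Lu,x')=\psi\big(-2t\,b(y,u)-t\,b(Lu,u)\big)\,\Psi(y,x').$$

Take $u\in L^{-1}Y(\mathcal O)$ and use invariance under translation. We find that $\Psi(y,x')=0$ unless $y\in t^{-1}LY(\mathcal O)$. Therefore
$$\Phi'(x')=\nu(x')^d\!\!\sum_{u\in t^{-1}Y(\mathcal O)/Y(\mathcal O)}\ \int_F\Phi(\tau_u(z,0,x'))\psi(-tz)\,dz\int_{u+Y(\mathcal O)}\psi(-t\,b(Lc,c))\,dc . \tag{5}$$
The sum is finite and its index set does not depend on $x'$. The first integral is $O(\nu(x')^{-\sigma})$. The second is a Gauss integral and is $O(\nu(x')^{-d/2})$. This proves (4). The bounds are locally uniform in $\sigma$, so holomorphic families $\Phi$ give holomorphic families $\Phi'$.

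For a unimodular form $U$ and $|x|\ge1$, put
$$\gamma(xU)=|x|^{\dim U/2}\int_{U(\mathcal O)}\psi(xU(c))\,dc .$$
This number has modulus one and is multiplicative in $U$. It depends only on $x$ modulo $1+\varpi\mathcal O$, and it equals $\chi_U(x)$ when $\dim U$ is even. If $t$ is a unit, (5) becomes
$$\Phi'(x')=\int_F\Phi(z,0,x')\psi(-tz)\,dz\cdot\prod_i|x_i|^{d/2}\gamma(-x_itb). \tag{6}$$

*Step 2: the integral without an additive character.* Put $\rho_m=1+(m-1)d/2$, and let $\eta$ be unramified and unitary. Let $\Phi$ be the function $\Phi_0$ for $J^{(m)}$, with $(\eta,\rho_m)$ in place of $(\chi,\rho)$. We claim that $c_m(\eta,s)=\int\Phi$ converges absolutely for $\operatorname{Re}s>\rho_m-1$, and that there
$$c_m(\eta,s)=L(s-\rho_m+1,\eta)\,\big(1+O(q^{\rho_m-3/2-\operatorname{Re}s})\big), \tag{7}$$
with a constant depending only on $m$ and $d$.

For $\operatorname{Re}s$ large put $\kappa(z)=\iint\Phi(z,y,x')\,dy\,dx'$. This function is constant on $\mathcal O$. The spherical section is invariant under the Weyl element of the first diagonal entry. Hence, for $|z|>1$,
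$$\Phi(z,y,x')=\eta^{-1}(z)|z|^{-s-\rho_m}\,\Phi(-1/z,\ \pm y/z,\ x'-y^*y/z),$$
where $x'-y^*y/z$ is the Schur complement. It follows that $\kappa(z)=\eta^{-1}(z)|z|^{-s+\rho_m-2}\kappa(0)$. With $X=\eta(\varpi)q^{-s+\rho_m-2}$ we get
$$\int\kappa(z)\,dz=\kappa(0)\frac{1-X}{1-qX},\qquad \int\kappa(z)\psi(-z)\,dz=\kappa(0)(1-X).$$

Combining this with (6) for $t=1$ gives
$$c_m(\eta,s)=L(s-\rho_m+1,\eta)\,(1-\eta(\varpi)q^{-s-\rho_m})\int_{J^{(m-1)}}\Phi'' .$$
Here $\Phi''=1$ on integral matrices and $|\Phi''|=\nu^{-\operatorname{Re}s-\rho_{m-1}}$. So the last integral differs from $1$ by at most $c_{m-1}(1,\operatorname{Re}s)-1$, where $c_0=1$.

By induction, $c_m$ continues holomorphically to $\operatorname{Re}s>\rho_m-1$ and satisfies (7). Finally, $c_m(1,s)$ is a power series in $q^{-s}$ with nonnegative coefficients. It therefore converges in this region, by Landau's theorem.

*Step 3: local holomorphy.* By the Iwasawa decomposition, each factor of $\Lambda_T$ is an exponential in $s$ times
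$$W(\xi,s)=\int\Phi_0(x)\psi(-\langle\xi,x\rangle)\,dx$$
for some $\xi=\operatorname{diag}(t_1,\dots,t_j,0,\dots,0)$ of rank $j$.

Apply Step 1 with $t=t_1,\dots,t_j$ in turn, obtaining functions $\Phi_1,\dots,\Phi_j$. At the $a$-th stage $\sigma=\operatorname{Re}s+1+(r-a)d/2$, which exceeds $1$ when $\operatorname{Re}s>0$. We obtain
$$W(\xi,s)=\int_{J^{(r-j)}}\Phi_j,\qquad |\Phi_j|\le C\nu^{-\operatorname{Re}s-\rho_{r-j}}.$$
If $j<r$ then $\rho_{r-j}=s_j$, and Step 2 applies. If $j=r$ no integral remains. In both cases $W(\xi,s)$ is holomorphic for $\operatorname{Re}s>s_j-\frac12$.

*Step 4: almost all places.* At almost all $v$, the element $g_v$ is integral and all $t_a$ are units. By (6), on diagonal matrices $\Phi_a=\theta_1\cdots\theta_a\prod_i\phi_a(x_i)$. Here $\phi_a=1$ on $\mathcal O$, and
$$\phi_a(x)=\chi^{-1}(x)|x|^{-s-\rho+ad/2}\gamma(-xU_a)\quad(|x|>1),\qquad \theta_a=\int_F\phi_{a-1}(z)\psi(-t_az)\,dz .$$
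Only $|z|\le q$ contributes to $\theta_a$. Put $X_a=\chi(\varpi)q^{-s-1-(r-a)d/2}$. Evaluating the character sum over $|z|=q$ gives
$$\theta_a=\begin{cases}1-\chi_{U_{a-1}}(\varpi)X_a&\text{if $(a-1)d$ is even,}\\[2pt] 1+q^{1/2}\chi_{U_{a-1}\oplus\langle t_a\rangle}(\varpi)X_a&\text{if $(a-1)d$ is odd.}\end{cases}$$

So $\theta_a=1+O(q^{-1-\operatorname{Re}s})$, unless $a=r$ and $(r-1)d$ is odd. In that case (2) gives
$$\theta_r=L(s+\tfrac12,\chi_v\chi_{T,v})\big/L(2s+1,\chi_v^2).$$
If $j=r$, then $W=\theta_1\cdots\theta_r$. If $j<r$ and $jd$ is even, then $W=\theta_1\cdots\theta_j\,c_{r-j}(\chi_v\chi_{T,v},s)$.

Now remove the stated $L$-function. By (7), the remaining Euler product converges absolutely and locally uniformly on $\operatorname{Re}s>s_j-\frac12$. Its tail is nonzero at $s_j$. ∎

## 5. The poles

For a smooth function $\mathcal F$ on $G(k)\backslash G(\mathbb A)$, let $\mathcal F_T$ be its Fourier coefficient along $N$ with respect to $\psi_T$.

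Let $S$ be finite, containing all places that are not good and at least one good place. Let
$$\mathcal D:I_S(\chi,s_*)\to C^\infty(G(k)\backslash G(\mathbb A))$$
be a nonzero continuous $G(k_S)$-map. Let $\Xi$ be the set of $T$ such that $\mathcal D(f)_T\neq0$ for some $f$. Let $\Xi^\circ\subset\Xi$ be the set of $T$ such that $\mathcal D(\varphi)_T(g)\ne0$ for some $\varphi\in I_S^\circ$ and $g\in G(\mathbb A^S)$.

**Lemma 5.**

1. *For any $v$, if $a\in C_c^\infty(J^*(k_v))$ vanishes on $\Xi$, then $[a]$ kills the image of $\mathcal D$.*
2. *For $v\notin S$, the set $\Xi$ lies in the closure of $\Xi^\circ$ in $J^*(k_v)$. In particular $\Xi$ and $\Xi^\circ$ have the same maximal rank $j$.*
3. *If $j<r$, then $jd$ is even and $\operatorname{Re}s_*=s_j$.*

*Proof.* If $g_v=1$, then
$$([a]\mathcal F)(g)=\sum_Ta(T)\,\mathcal F_T(g).$$
Together with weak approximation, this proves the first assertion.

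For the second, let $a$ vanish on $\Xi^\circ$. Let $\mathcal F$ be the right translate of $\mathcal D(\varphi)$ by $g_0\in G(\mathbb A^S)$, where $\varphi\in I_S^\circ$. The same formula shows that $[a]\mathcal F$ vanishes on $G(\mathbb A^{S\cup\{v\}})$. By weak approximation it vanishes everywhere.

The $G(k_S)$-translates of $I_S^\circ$ span $I_S$, so the same holds with any $f\in I_S$ in place of $\varphi$. Taking Fourier coefficients gives $a(T)\mathcal D(f)_T(g_0)=0$ for all $f$ and $g_0$. Thus $a$ vanishes on $\Xi$.

For the third, take a good $v\in S$. By the first assertion, $\mathcal D$ factors through a quotient $\pi$ of $I_v$ of rank $\le j$. We have $\pi_T\ne0$ for $T\in\Xi$. Apply Lemma 3. ∎

**Proof of Theorem (a).** Fix $S$ as above, and consider sections that are spherical outside $S$.

The orders of their poles at $s_*$ are bounded. Indeed, at a finite place every holomorphic section is a finite combination, with holomorphic coefficients, of translates of a single section: the one in $I_v^\circ$ given by the characteristic function of a lattice. So it suffices to consider one level.

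Let $\ell$ be the maximal order, and suppose $\ell\ge1$. The coefficient of $(s-s_*)^{-\ell}$ depends only on $f_{s_*}$, and it defines a map $\mathcal D$ as above.

For $\varphi\in I_S^\circ$ and $g\in G(\mathbb A^S)$, only the open cell contributes to the Eisenstein series on $N(\mathbb A)g$. Unfolding gives, for every $T$ and suitable Haar measures,
$$E(\varphi\otimes f^{0},s)_T(g)=\hat\varphi(T)\,\Lambda_T(g,s). \tag{8}$$

Choose $T\in\Xi^\circ$ of maximal rank $j$. Then some $\Lambda_T(g,s)$ has a pole of order $\ell$ at $s_*$. By Lemma 5(3), Proposition 4 applies to $T$, and $s_*$ lies in its half-plane. Hence $\ell=1$, the element $T$ is admissible, and $L^S(s-s_j+1,\chi\chi_T)$ has a pole at $s_*$. This says that $T\in\Omega$.

Conversely, let $T\in\Omega$, and twist $\chi$ so that $s_*=s_j$. Take $g=1$, $S$ large and $\hat\varphi(T)\ne0$. Then (8) has a pole at $s_*$, by Proposition 4. ∎

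From now on assume $\Omega\ne\emptyset$ and $s_*=s_j$. Write $I=I(\chi,s_j)$, and let $\mathcal R$ be the residue map on $I$. It is $G(\mathbb A)$-equivariant.

We have shown that every element of $\Xi^\circ$ of maximal rank lies in $\Omega$. By Lemma 5(2), every $T\in\Xi$ of that rank then satisfies $\chi_{T,v}=\chi_v$ for all $v\notin S$, so it also lies in $\Omega$. This proves:

> **(∗)** The indices of the nonzero Fourier coefficients of $\mathcal R$ have rank $\le j$. Those of rank $j$ are exactly the elements of $\Omega$.

Let $\Sigma_v\subset J^*(k_v)$ be the closed set consisting of the elements of rank $<j$ and the elements $\xi$ of rank $j$ with $\chi_\xi=\chi_v$. By (∗) and Lemma 5(1), the support of $\mathcal R(I)$ at $v$ lies in $\Sigma_v$.

## 6. Square-integrability

We show here that $\Pi$ is square-integrable outside the cases (E1) and (E2).

Let $v$ be a good place. Let $C\subset M$ be the centralizer of a maximal split torus containing the $h_i$; it is a maximal torus. For a real split coweight $H$, let $J_{H>0}$ be the sum of the weight spaces of $J$ on which $H$ is positive. Put
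$$e(H)=s_j\,\omega(H)-\tfrac14\sum_{\alpha}|\alpha(H)|,$$
where $\alpha$ runs over all absolute roots of $M$.

**Lemma 6.** *Let $\pi$ be a quotient of $I_v$ with support in $\Sigma_v$. Let $\lambda$ be the real part of a normalized exponent of $\pi$ along a Borel $k_v$-subgroup containing $C$, and let $H_0$ be a dominant coweight. Then $\lambda(H_0)=e(H)$ for some Weyl conjugate $H$ of $H_0$ satisfying $J_{H>0}\subset w\Sigma_v$.*

*Proof.* Let $CU$ be the Borel subgroup. The exponent is carried by a nonzero $U$-invariant $C$-eigenfunctional $u$ on $\pi$, which we regard as a distribution on $P\backslash G$. Choose a Bruhat cell that is open in the support of $u$. After conjugating $U$, $\lambda$ and $H_0$ by a Weyl element, we may assume that it is the cell of the base point. Let $H$ be the resulting conjugate of $H_0$.

Use $\bar N=\exp J^*$ as a chart at the base point. The cocharacter $h$ contracts this chart to the base point, so every cell meeting the chart has the base point in its closure. Hence, on the chart, $u$ is supported on $\bar N\cap U$. Being $U$-invariant, it is a nonzero multiple of Haar measure on that subgroup.

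The Fourier transform of this measure has support $J\cap\operatorname{Lie}U$. The support of $\pi$ with respect to $\bar N$ lies in $w\Sigma_v$. So
$$J_{H>0}\subset J\cap\operatorname{Lie}U\subset w\Sigma_v .$$
The action of $C$ on the Haar measure gives
$$\lambda=(s_j+\rho)\omega+\sum_{\alpha\text{ in }\bar N\cap U}\alpha-\frac12\sum_{\alpha\text{ in }U}\alpha=s_j\omega-\frac12\sum_{\alpha\text{ in }M\cap U}\alpha .$$
Evaluating at $H$ gives $e(H)$. ∎

The map $\mathcal R$ factors through a quotient $\pi$ of $I_v$ as in the lemma. Every irreducible subquotient of a Jacquet module of $\pi$ is a subquotient of a principal series. So the real part of any exponent of an element of $\Pi$ is the restriction of some $\lambda$ as above. By the square-integrability criterion, it suffices to prove the following for one good $v$:

> If $H$ is Weyl conjugate to a fundamental coweight and $J_{H>0}\subset w\Sigma_v$, then $e(H)<0$.

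Let $\beta_a$ be the root of the $a$-th diagonal entry of $J$, and put $x_a=\beta_a(H)/2$. Number the entries so that $x_1\ge\dots\ge x_r$. Then $\omega(H)=\sum x_a$. At most $j$ of the $x_a$ are positive, because the elements of $J_{H>0}$ have rank $\le j$.

The torus $C$ scales the quadratic form on the $(a,i)$ entry of $J$ by $\beta_a+\beta_i$. So the $d$ weights of that entry sum to $d(\beta_a+\beta_i)/2$. Subtracting $\beta_i$ from each gives $d$ roots of $M$ whose sum is $d(\beta_a-\beta_i)/2$. Therefore
$$e(H)\le s_j\sum_ax_a-\frac d2\sum_{a<i}(x_a-x_i).$$

If $j<r$ or $d=1$, then $s_j=\rho-jd/2$, and the right side equals
$$\sum_a\Big(1+\frac d2(2a-2-j)\Big)x_a .$$
On the vectors $(1^p,0^{r-p})$ and $(0^{r-m},(-1)^m)$, this linear form takes the values
$$e_+(p)=p\Big(1+\frac d2(p-1-j)\Big),\qquad e_-(m)=-m\Big(1+\frac d2(2r-m-1-j)\Big).$$
Note that $e_-(m)<0$ for $1\le m\le r$.

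**Case 1: $j=0$, or $d\ge3$ and $j<r$.** The vector $x$ is a nonnegative combination of the vectors above with $p\le j$. Also $e_+(p)<0$ for $1\le p\le j$. So $e(H)<0$ if $x\ne0$. If $x=0$, then $\omega(H)=0$, so $H$ is not central in $M$, and again $e(H)<0$.

In Cases 2 and 3 the relative root system at $v$ has type $C_r$. After scaling, $x=(1^p,0^{r-p-m},(-1)^m)\ne0$, and $e(H)\le e_+(p)+e_-(m)$. The maximal rank in $J_{H>0}$ is $\min(2p,r-m)$, so
$$p\le\min(2p,r-m)\le j. \tag{9}$$

**Case 2: $d=2$ and $K$ is a field.** Take $v$ inert in $K$. Here $e_+(p)=p(p-j)\le0$, so we are done if $m>0$. If $m=0$, then (9) and $j<r$ give $0<2p\le j$, so $e_+(p)<0$.

**Case 3: $d=1$ and $j\ge2$.** If $\chi\neq1$, take $v$ with $\chi_v\ne1$. Here
$$2e_+(p)=p(p+1-j),\qquad 2e_-(m)=-m(2r+1-m-j).$$

Suppose $m>0$. We are done if $p<j$. If $p=j$, then (9) forces $r-m=j$, and $2e(H)\le j-m(r+1)<0$.

Suppose $m=0$. We are done unless $p\ge j-1$. By (9), this leaves two possibilities.

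* $j=r$, and either $p=r$ or $p=r-1\ge3$. Then the determinant takes every nonzero value on $J_{H>0}$. This contradicts $J_{H>0}\subset w\Sigma_v$.
* $j=2$ and $p=1$. Then $J_{H>0}$ contains a split form of rank two. So $\chi_v=1$, and hence $\chi=1$. A skew-Hermitian line over a quaternion division algebra has nontrivial discriminant, since the square of a nonzero pure quaternion is not in $k^{\times2}$. So $G$ is split, and we are in case (E2).

**Case 4: family (O), $d$ odd and $j=2$.** Here $G$ is split of type $B$ at $v$. In standard coordinates $H=(y_0,y_1,\dots)$, with entries in $\{0,\pm1\}$ and $\omega(H)=y_0$.

If some $y_i$ with $i\ge1$ is nonzero, then $e(H)\le\frac12-\frac d2<0$. Otherwise $y_0=\pm1$. The value $y_0=1$ gives $J_{H>0}=J\not\subset w\Sigma_v$, and $y_0=-1$ gives $e(H)=-\frac12$.

These four cases cover everything except (E1) and (E2).

## 7. The two exceptional cases

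**Proposition 7.** *In cases (E1) and (E2), $\Pi$ is unitarizable but not square-integrable.*

We identify the residue with an Eisenstein series on the unitary axis. For split groups, identities of this kind are in [KR] and [GS].

*Proof.* In (E1), $G=\mathrm{SL}_{2m}(\Delta)$ for a central division algebra $\Delta$ of degree $\delta$. We have $r=m\delta$ and $j=a\delta$ with $0<a<m$. Let $Q$ be the stabilizer of an $a$-dimensional subspace of the $m$-dimensional subspace stabilized by $P$. In (E2), let $Q$ be the stabilizer of a line in the Lagrangian stabilized by $P$. Let $L$ be the standard Levi subgroup of $Q$.

In both cases $\Omega$ is a single $M(k)$-orbit. It consists of the matrices of $\Delta$-rank $a$ in (E1), and of the split forms of rank two in (E2).

*A map to $\operatorname{Ind}_Q^G1$.* On $P\cap Q$ we have $|\omega|^{s_j+\rho}=\delta_{P\cap L}\,\delta_Q^{1/2}$, in terms of modulus characters. To check this, write $|g_i|$ for the absolute values of the reduced norms of the successive diagonal blocks. The identity then reads
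$$|g_1|^{2r-j}|g_2|^{2r-j}=\big(|g_1|^{r-j}|g_2|^{2r-j}\big)\cdot|g_1|^r\quad\text{in (E1)},$$
$$|g_1|^r|g_2|^r=|g_2|^r\cdot|g_1|^r\quad\text{in (E2)}.$$
Hence $f^\flat(g)=\int_{\mathbf K\cap L(\mathbb A)}f(\kappa g)\,d\kappa$ defines a $G(\mathbb A)$-map from $I$ to the unitarily induced representation $\operatorname{Ind}_Q^G1$. Let $\mathcal R'(f)$ be the value at the origin of the Eisenstein series for $Q$ attached to $f^\flat$.

*$\mathcal R'$ is nonzero and not square-integrable.* Take $f$ positive and $\mathbf K$-invariant. Consider the constant term of $\mathcal R'(f)$ along a minimal parabolic subgroup.

In (E1), put $a'=2m-a>a$. The identity term has exponent
$$\delta\cdot\Big(\tfrac{1-a}2,\dots,\tfrac{a-1}2,\ \tfrac{1-a'}2,\dots,\tfrac{a'-1}2\Big).$$
The other terms correspond to the other shuffles of these two segments. None has the same exponent, as the position of the entry $(1-a')/2$ shows.

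In (E2), the identity term has exponent $(0,1-r,\dots,-1)$. Exactly one other term has this exponent. By the Gindikin–Karpelevich formula, its ratio to the identity term is $\zeta^*(1-r)/\zeta^*(r)=1$, where $\zeta^*$ is the completed Dedekind zeta function.

So in both cases this exponent occurs in $\mathcal R'(f)$. It is trivial on the centre of $L$, so $\mathcal R'(f)$ is not square-integrable.

*$\mathcal R$ and $\mathcal R'$ are proportional.* Unfolding shows that the $T$-th coefficient of an Eisenstein series induced from a character of $Q$ vanishes unless $\psi_T$ is trivial on $(N\cap\gamma^{-1}Q\gamma)(\mathbb A)$ for some $\gamma\in G(k)$. In that case $T$ is the $J^*$-component of an element of the nilradical of $\operatorname{Lie}(\gamma^{-1}Q\gamma)$.

In (E1) such a $T$ has rank $\le j$. In (E2) it is a product of two linear forms. So the nonzero coefficients of $\mathcal R'$, like those of $\mathcal R$, have indices that are of rank $<j$ or lie in $\Omega$.

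Fix $T\in\Omega$ and a set $S$ as in §5. Consider the functionals $f\mapsto\mathcal R(f)_T(1)$ and $f\mapsto\mathcal R'(f)_T(1)$ on $I_S^\circ\otimes I^S$. On $I_S^\circ$, every continuous $\psi_T$-equivariant functional is a multiple of $\hat\varphi(T)$. At each $v\notin S$, both functionals factor through the maximal quotient of $I_v$ of rank $\le j$, by Lemma 5(1). By Lemma 3(1), they are therefore linearly dependent.

Let $\mathcal D$ be a nontrivial linear combination of $\mathcal R$ and $\mathcal R'$ whose functional is zero. The space $I_S^\circ\otimes I^S$ is $M(k)$-stable, so the corresponding functional vanishes for every element of $\Omega$.

If $\mathcal D\ne0$, apply Lemma 5 to a nonzero map $\mathcal D(\,\cdot\otimes f^S)$. Its set $\Xi^\circ$ has maximal rank $i<j$, so $s_j=s_i$. This is false. Hence $\mathcal D=0$, and $\mathcal R$ is a nonzero multiple of $\mathcal R'$.

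It follows that $\Pi$ is not square-integrable. It is a subquotient of the admissible unitary representation $\operatorname{Ind}_Q^G1$, so it is unitarizable. ∎

Together with §6, this proves Theorem (c) and shows that $\Pi$ is always unitarizable.

## 8. Decomposition of the residue

Let $v$ be any place and $F=k_v$. The following lemma adapts an argument of Howe [Ho].

**Lemma 8.** *Let $\sigma$ be an irreducible unitary representation of $G(F)$ with support in $\Sigma_v$. Let $p:I_v\to\sigma$ be a nonzero continuous intertwining map. Then the support of $\sigma$ contains exactly one $M(F)$-orbit $O$ of rank $j$, and*
$$\langle p\varphi,p\varphi'\rangle=\int_O\hat\varphi\,\overline{\hat\varphi'}\,d\mu_O\qquad(\varphi,\varphi'\in I_v^\circ),$$
*with $\mu_O$ as in the Theorem. Both $\ker p$ and $\sigma$ are determined by $O$.*

*Proof.* Let $\mathsf E$ be the spectral measure of $N(F)$ in $\sigma$. Its null sets are permuted by $M(F)$. So on each orbit it is either zero or equivalent to a smooth measure.

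By the Bochner–Schwartz theorem, $\langle p\varphi,p\varphi'\rangle=\int\hat\varphi\,\overline{\hat\varphi'}\,d\mu$ for a positive Radon measure $\mu$ on $J^*(F)$. It is nonzero, since $I_v^\circ$ generates $I_v$. It vanishes on $\mathsf E$-null sets, since $|\hat\varphi|^2\mu$ is the spectral measure of $p\varphi$. By (3),
$$\mu(mX)=|\omega(m)|^{2(s_j-\rho)}\mu(X). \tag{10}$$

Let $O$ be an orbit with $\mu(O)>0$, and let $i\le j$ be its rank. By (10), $\mu|_O$ is a smooth density.

Suppose $i<r$, and take the Peirce decomposition of some $T\in O$. The element $h''(t)$ fixes $T$. It acts on the tangent space $J_2^*\oplus J_1^*$ with determinant $t^{-i(r-i)d}$. So (10) gives $2(\rho-s_j)(r-i)=i(r-i)d$, that is, $s_i=s_j$. Hence $i=j$ in all cases.

We must show that $\mathsf E$ vanishes on every other orbit of rank $j$. We use the following observation, for a Peirce decomposition with $J_0\ne0$.

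> Suppose that a Borel set $X$ is defined by a condition on $\xi_2$ alone, and that it agrees with an $M(F)$-stable set up to an $\mathsf E$-null set. Then $\mathsf E(X)$ is $0$ or $1$.

Indeed, $\mathsf E(X)$ commutes with $P(F)$. It lies in the von Neumann algebra generated by $\exp J_2$, so it also commutes with $\exp J_0^*$. Since $P(F)$ is a maximal subgroup of $G(F)$, it commutes with $G(F)$, and Schur's lemma applies.

*Suppose $j<r$.* Use the decomposition of some $T\in O$, and put $X=\{\xi:\xi_2\in O\}$. The condition $\operatorname{rk}\xi_2=j$ defines a nonempty Zariski open subset of the irreducible variety of rank $j$ elements. So it holds almost everywhere on $O$. By (1), $X$ agrees with $O$ up to an $\mathsf E$-null set. Hence $\mathsf E(O)=1$.

*Suppose $j=r$ and $J^*(F)$ has no element of rank $r-1$.* Then $J^*(F)$ is either a definite real quadratic space or a space of skew-Hermitian forms over a quaternion division algebra. In the first case $M(F)$ is transitive on nonzero vectors. In the second, nondegenerate forms of a given dimension are classified by their discriminant [Sc, Ch. 10]. Either way $\Sigma_v$ contains only one orbit of rank $r$.

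*Suppose $j=r$ and $J^*(F)$ has an element of rank $r-1$.* Use its Peirce decomposition, in which $J_0^*$ is a line. Let $\xi'\in J_2^*$ have rank $r-1$, and let $0\ne\eta\in J_0^*$.

Multiplying $\eta$ by $c$ multiplies the discriminant attached to $\xi'+\eta$ by $c$. The element $h''(t)$ fixes $\xi'$ and multiplies $\eta$ by $t^{-2}$. So exactly one rank $r$ orbit in $\Sigma_v$ meets $\xi'+J_0^*$. Call it $O(\xi')$. By the remark after (1), it depends only on the orbit of $\xi'$.

Put $X=\{\xi:\operatorname{rk}\xi_2=r-1,\ O(\xi_2)=O\}$. By (1), up to an $\mathsf E$-null set, $X$ is the union of $O$ and some orbits of rank $r-1$. Hence $\mathsf E(X)=1$, and the other orbits of rank $r$ are null.

Orbits of rank $j$ are open in $\Sigma_v$, so $O$ is the only one in the support of $\sigma$. The measure $\mu$ is carried by $O$, and (10) determines it up to a scalar. By §2, it determines the form $\langle pf,pf'\rangle$ on all of $I_v$. This form determines $\ker p$ and $\sigma$. ∎

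**Proof of Theorem (b).** The representation $\Pi$ is admissible and unitarizable. It is therefore a direct sum of irreducible representations $\pi=\bigotimes_v\pi_v$.

By the Casselman–Wallach theorem, the residue map on $\mathbf K$-finite vectors extends to a continuous map from $I$ to the Hilbert completion of $\Pi$. This extension has the same kernel as $\mathcal R$, because both kernels are closed and invariant and have the same $\mathbf K$-finite vectors.

So each $\pi_v$ has support in $\Sigma_v$ and receives a nonzero continuous map from $I_v$. By Lemma 8, $\pi_v=\pi_v(O_v)$ for a unique orbit $O_v$ of rank $j$.

*Multiplicity one.* By Lemma 8, every intertwining map from the $\mathbf K$-finite vectors of $I$ to $\pi$ factors through the same irreducible quotient $\bigotimes_v\pi_v(O_v)$. The space of such maps is therefore one-dimensional. So $\pi$ occurs only once in $\Pi$.

*Which families $(O_v)$ occur.* Suppose that $T$ has rank $j$ and that the $T$-th Fourier coefficient is nonzero on $\pi$. If $[a]$ kills $\pi_v$, then taking this coefficient gives $a(T)=0$. So $T$ lies in the support of $\pi_v$, and hence $T\in O_v$ for every $v$.

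Each summand $\pi$ has such a coefficient. Otherwise the argument of Lemma 5(1) would show that $\pi_v$ has rank $<j$. By (∗), the index $T$ lies in $\Omega$.

Conversely, by (∗), every $T\in\Omega$ gives a nonzero coefficient on $\Pi$, and hence on some summand. Thus the families $(O_v)$ that occur are exactly the families $(M(k_v)T)_v$ with $T\in\Omega$. ∎

## 9. Consequences

**Proof of Corollary 1.** Let $\delta$ be the index of $B$. The ranks of the elements of $J^*(k)$ are exactly the multiples of $\delta$ between $0$ and $r$. Those of rank $j<r$ are the admissible ones, and $s_j=r-j$ and $\chi_T=\varepsilon^j$. If $K=k\times k$, the elements of a given rank $j<r$ form one $M(k)$-orbit, hence one genus. ∎

**Proof of Corollary 2.** For $n$ even, the nonzero admissible elements are the nonzero isotropic vectors of $W$.

For $n$ odd, they are the anisotropic vectors. Then $\chi_T$ corresponds to the square class of $(-1)^{(n-1)/2}\det(W)\,W(T)$, where $W(T)$ is the value of the quadratic form at $T$. Since $n\ge5$, the Hasse–Minkowski theorem shows that $W(T)$ is restricted only by its signs at the definite places. This gives the list of poles.

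It remains to count genera. At a finite place, $\omega:M(k_v)\to k_v^\times$ is onto, so $M(k_v)$ scales the form by every square. Also $\mathrm{Spin}(W_v)$ is transitive on the nonzero vectors of any given length. Both facts follow from the vanishing of $H^1$ for simply connected $p$-adic groups [PR, Ch. 6]. So $\Sigma_v$ contains one orbit of rank $j$.

At an archimedean place, the rank $j$ part of $\Sigma_v$ is connected, except at the $a$ places in the statement. At those places it consists of the two halves of the light cone, or of its interior, and each half is an orbit. Multiplying $T$ by elements of $k^\times$ produces all $2^a$ combinations. ∎

**The theorem of Hanzer and Savin.** Under the hypotheses of [HS], we have $\varepsilon=1$, every rank occurs in $J^*(k)$, and neither (E1) nor (E2) arises. So for $\chi=1$ there is a simple pole with square-integrable residue at each $s_j$ with $j<r$.

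By the local results in [HS, §§3–5], the local cosocle is irreducible except at real places where $D$ is anisotropic. There it has $j+1$ summands. These are accounted for by the $j+1$ signatures of elements of rank $j$, and rational diagonal matrices realize every combination of signatures. So part (b) of the Theorem recovers their identification of $\Pi$ with the full cosocle.
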